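\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of Inoue's moment bound]
{A short proof of Inoue's bound for twisted exponential moments of the logarithm of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inoue's upper bound for the exponential moments of $\Re e^{-\ii\theta}\log\zeta(\frac12+\ii t)$ under a zero density estimate.
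The proof uses neither a large deviation estimate nor a random model.
It gives a slightly stronger bound, with absolute constants and with no condition linking the height to the order of the moment.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main result}}

\subsection{Introduction}
For $k\ge0$ and $\theta\in[-\frac\pi2,\frac\pi2]$, consider
\[
M_{k,\theta}(T)=\int_T^{2T}\exp\bigl(2k\Re e^{-\ii\theta}\log\zeta(\tfrac12+\ii t)\bigr)\,dt .
\]
The logarithm is continued horizontally from $+\infty$, and values of $t$ that are ordinates of zeros are ignored throughout.

The case $\theta=0$ is the $2k$-th moment of $|\zeta(\frac12+\ii t)|$.
On the Riemann Hypothesis, Soundararajan \cite{So2009} bounded it by $O_{k,\e}(T(\log T)^{k^2+\e})$, and Harper \cite{Ha2013} removed the $\e$.
Heap, Radziwi\l\l, and Soundararajan \cite{HRS2019} obtained Harper's bound unconditionally for $k\le2$.
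The cases $\theta=\pm\frac\pi2$ measure the fluctuations of the number of zeros up to height $t$, and for them Najnudel \cite{Na2020} proved the analogue of Soundararajan's bound.
General $\theta$ was treated by Inoue and Li \cite{IL2021}.
Inoue \cite{In2022} then proved a bound that assumes only a zero density estimate, and that has Harper's strength on the Riemann Hypothesis.
Our aim is to simplify the proof of this theorem.

More recently, Hughes \cite{Hu2026} obtained sharp tail estimates for the argument, and deduced that $M_{k,\pm\pi/2}(T)\asymp_kT(\log T)^{k^2}$ for fixed $k$.
His input is the Riemann Hypothesis, for which he cites a theorem of Alp\"oge.
We have not examined that theorem and make no use of it.
Granting the Riemann Hypothesis, the arguments of \cite{Ha2013,Hu2026,In2022} still require a separate estimate for large values, whereas ours just loses the steps that concern an exceptional set.

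\subsection{Statement of the main result}
Let $N(\sigma,T)$ count, with multiplicity, the nontrivial zeros $\rho=\beta+\ii\gamma$ with $\beta>\sigma$ and $0<\gamma\le T$. Put
\[
c=c(\theta)=\cos\theta+5|\sin\theta|,\qquad\text{so that } 1\le c\le6 .
\]

\begin{theorem}\label{main}
There are absolute constants $C$ and $T_0$ with the following property.
Let $T\ge T_0$, $\lambda\ge\frac14$, and $\Psi\ge1$ satisfy
\begin{equation}\label{density}
N(\sigma,3T)\le\Psi\,T^{1-\lambda(\sigma-\frac12)}\log T\qquad\Bigl(\sigma\ge\frac12+\frac1{\log T}\Bigr).
\end{equation}
Let $\theta\in[-\frac\pi2,\frac\pi2]$ and $0\le k\le\frac{4\lambda}{5c}$, and put $\alpha=\frac{6ck}{5\lambda}\le\frac{24}{25}$. Then
\[
M_{k,\theta}(T)\le\exp(Ce^{Ck})\,T(\log T)^{k^2}+C\,\Psi^{\alpha}\,T(\log T)^{k^2/(1-\alpha)} .
\]
\end{theorem}

On the Riemann Hypothesis we may take $\Psi=1$ and let $\lambda\to\infty$. This gives $M_{k,\theta}(T)\ll\exp(Ce^{Ck})T(\log T)^{k^2}$ for all $k\ge0$ and $T\ge T_0$.

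Inoue's hypothesis is that, for some $\lambda>0$ and some function $\Phi(T)\ge\log T$,
\begin{equation}\label{densityI}
N(\sigma,T)\ll T^{1-\lambda(\sigma-\frac12)}\Phi(T)\qquad\Bigl(\sigma\ge\frac12+\frac1{\log T}\Bigr).
\end{equation}
Since $M_{k,\theta}(T)$ depends on zeros above height $T$, he applies this at height $3T$, tacitly taking $\Phi(3T)\ll\Phi(T)$; see the proof of \cite[Lemma 3.1]{In2022}.
We adopt the same convention, and regard the implied constants in these hypotheses as fixed.
(For a completely arbitrary $\Phi$, read $\Phi(3T)$ for $\Phi(T)$ in the corollary below.)
His range of $k$ is given by
\[
A=\max_{0<h<1}\frac{h}{a(h)\cos\theta+b(h)|\sin\theta|},\qquad b(h)=\frac{\pi(1+h^2)^2}{2(1-h^2)},
\]
where $a(h)=1$ for $h\le1/\sqrt2$, while for $h>1/\sqrt2$ his formula can be written as
\[
a(h)=1+\frac{2h^2-1}{4(1-h^2)}\cdot\frac{\log(1+v)}{v},\qquad v=\frac{2(2h^2-1)(4h^2+1)}{(h^2+1)(4h^2-1)^2}.
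\]

\begin{corollary}[Inoue]\label{cor}
Assume \eqref{densityI}, and let $\theta\in[-\frac\pi2,\frac\pi2]$, $\e>0$, and $0\le k<A\lambda-\e$. Then for $T\ge T_0$,
\begin{multline*}
M_{k,\theta}(T)\le\exp(C_1e^{C_1k})\,T(\log T)^{k^2}\\
+C_1T(\log T)^{k^2\left(1+\frac{k+\e}{A\lambda-(k+\e)}\right)}\Bigl(\frac{\Phi(T)}{\log T}\Bigr)^{\frac{k+\e}{A\lambda}},
\end{multline*}
where $C_1$ and $T_0$ do not depend on $k$, $\theta$, $\lambda$, or $\e$.
\end{corollary}

This contains \cite[Theorem 1]{In2022}. In that theorem the bound has a further term $C_1T\Phi(T)/\log T$, the constants depend on $\e$, and $T\ge e^{C_1(k\log(k+3))^2}T_0$ is required.

\subsection{Organization of the paper and comments on the proof}
Section \ref{sec:zeta} bounds $\Re e^{-\ii\theta}\log\zeta$ by a Dirichlet polynomial outside an exceptional set.
Section \ref{sec:poly} proves one mean value estimate, and Section \ref{sec:proof} combines the two.

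The outline is Inoue's, and so is the use of H\"older's inequality on the exceptional set.
Expanding about a point to the right of the critical line, pairing $\rho$ with $1-\bar\rho$, and absorbing errors into a positive sum over zeros are devices of Selberg \cite{Se1946}.
The use of a one-sided bound goes back to \cite{So2009}.
Stopping at the first scale where a prime sum is large is Harper's method \cite{Ha2013}, and we truncate exponentials as in \cite{HRS2019}.
Three changes make the proof short.

First, the contribution of a pair of zeros has a very simple derivative with respect to the position of the zero.
The resulting Lemma \ref{pair} replaces the long analysis and optimization behind \cite[Proposition 1]{In2022}, and it gives a better constant.
The margin gained allows us to fix the other parameters once and for all.

Second, our scales begin with a polynomial of \emph{bounded} length, for which no $t$ is exceptional.
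In \cite{Ha2013,In2022} the first scale leaves an exceptional set, whose treatment needs an a priori moment bound.
That set does not arise here, so nothing like \cite[Proposition 2]{In2022} is needed.

Third, we exponentiate only the unweighted sum over primes.
The smoothing weights and the squares of primes go into one correction polynomial, a decomposition that also appears in \cite[Section 3]{Hu2026}.
A coefficientwise majorization then replaces the comparison with a random model in \cite[Propositions 3 and 4]{In2022}.

Theorem \ref{main} uses only classical facts: two formulas for $\zeta'/\zeta$, the bound $O(T\log T)$ for the number of zeros up to height $T$, Mertens' estimates, and the mean value theorem for Dirichlet polynomials.

\section{\textbf{An upper bound for the logarithm of the zeta-function}}\label{sec:zeta}

From now on $T$ is large, implied constants are absolute, and
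\[
L=\log T,\qquad F(t)=\Re e^{-\ii\theta}\log\zeta(\tfrac12+\ii t),\qquad P(t,Y)=e^{-\ii\theta}\sum_{p\le Y}\frac1{p^{1/2+\ii t}} .
\]
By a \emph{correction of level $Y$} we mean a Dirichlet polynomial
\begin{equation}\label{correction}
Q(t)=\sum_{p\le Y}\Bigl(\frac{a_p}{p^{1/2+\ii t}}+\frac{b_p}{p^{1+2\ii t}}\Bigr)\qquad\text{with}\quad a_p\ll\frac{\log p}{\log Y},\quad b_p\ll1 .
\end{equation}

\begin{proposition}\label{pointwise}
There is an absolute constant $K\ge5$ with the following property.
Assume \eqref{density} with $\lambda\ge\frac14$, let $8K/L\le\delta\le2$, and put $Y=e^{2K/\delta}$.
Then there are a correction $Q$ of level $Y$ and a set $\cE\subset[T,2T]$ such that
\begin{equation}\label{upper}
F(t)\le\Re P(t,Y)+\Re Q(t)+0.255\,c\,\delta L+O(1)\qquad(t\in[T,2T]\setminus\cE)
\end{equation}
and
\begin{equation}\label{measure}
\meas\cE\ll\Psi\,Te^{-0.44\lambda\delta L}.
\end{equation}
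If $\delta=2$, then $\cE$ is empty.
\end{proposition}

\subsection{Preliminaries}
The partial fraction expansion \cite[\S2.12]{Ti1986} and Stirling's formula give
\begin{equation}\label{hadamard}
\frac{\zeta'}{\zeta}(s)=\sum_\rho\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr)-\frac L2+O(1)\qquad(\tfrac12\le\Re s\le\tfrac52,\ T\le\Im s\le2T).
\end{equation}
We also use Selberg's unconditional identity \cite[Theorem 14.20]{Ti1986}. For $X>1$ and $s$ not a zero or pole,
\begin{equation}\label{selberg}
\frac{\zeta'}{\zeta}(s)=-\sum_{n\le X^2}\frac{\Lambda_X(n)}{n^s}+\sum_\omega\pm\frac{X^{\omega-s}-X^{2(\omega-s)}}{(s-\omega)^2\log X}.
\end{equation}
Here $\Lambda_X(n)=\Lambda(n)\min\{1,2-\frac{\log n}{\log X}\}$, and $\omega$ runs over the trivial and nontrivial zeros (sign $+$) and the pole (sign $-$).

A zero will contribute to $\log\zeta(\frac12+\ii t)$ through the function
\[
f(z)=\int_0^1\Bigl(\frac1{1-z}-\frac1{u-z}\Bigr)du\qquad(z\notin[0,1]),
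\]
which is $O(|z|^{-2})$ at infinity and has derivative $f'(z)=z^{-1}(1-z)^{-2}$.

\begin{lemma}\label{pair}
Let $z=x+\ii y$ with $y\ne0$, and suppose that $|x|\le\frac49$ or $|y|\ge5|x|$.
Put $w(z)=\Re\frac1{1-z^2}$. Then
\[
|1-z|^{-2}\le5w(z)\qquad\text{and}\qquad\Re e^{-\ii\theta}\bigl(f(z)+f(-\bar z)\bigr)\le c\,w(z).
\]
\end{lemma}

\begin{proof}
Put $G(z)=f(z)+f(-z)-\frac1{1-z^2}$ and $H(z)=f(z)-f(-z)$.
Since $f(-\bar z)=\overline{f(-z)}$ and $\cos\theta\ge0$, the second claim follows from $\Re G(z)\le0$ and $|H(z)|\le5w(z)$.
In proving these and the first claim we may assume $y>0$, by conjugation.
Both $G$ and $H$ vanish at infinity, and
\[
G'(z)=\frac2{z(1-z^2)^2},\qquad H'(z)=\frac4{(1-z^2)^2}.
\]

The derivative $\partial_y\Re G=-\Im G'$ has the sign of
\[
y^{-1}\Im\bigl(z(1-z^2)^2\bigr)=1-6x^2+5x^4+2y^2-10x^2y^2+y^4 .
\]
This equals $(1-5x^2)(1-x^2+2y^2)+y^4$, so it is positive if $|x|\le\frac49<\frac1{\sqrt5}$.
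It is also positive if $y\ge5|x|$, as then $2y^2\ge6x^2$ and $y^4\ge10x^2y^2$.
The hypothesis persists as $y$ grows, so $\Re G$ increases to $0$ along the vertical ray from $z$. Hence $\Re G(z)\le0$.

Next put $d=\Re(1-z^2)=1-x^2+y^2$. Then
\[
d\ge\tfrac45,\qquad d\ge4|x|y,\qquad|1-z|^2\ge\tfrac14(1+y^2)\ge\tfrac14d .
\]
Indeed, if $|x|\le\frac49$ then $d\ge\frac45+y^2\ge4x^2+y^2$ and $1-x>\frac12$.
If $y\ge5|x|$ then $d\ge1+\frac{24}{25}y^2$ and $2|x|\le\frac15(1+y^2)$.
It follows that $w(z)=d/(d^2+4x^2y^2)\ge4/(5d)$, which gives the first claim.
Finally, $\Re(1-(z+\ii v)^2)\ge d+v^2$ for $v\ge0$, so
\[
|H(z)|\le\int_0^\infty\frac{4\,dv}{(d+v^2)^2}=\frac\pi{d^{3/2}}\le\pi\Bigl(\frac54\Bigr)^{3/2}w(z)\le5w(z).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pointwise}}
Until $K$ is fixed, implied constants do not depend on it.
Put $X=e^{K/\delta}$, so that $Y=X^2$ and $X\le T^{1/8}\le T^{\lambda/2}$. Write
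\[
s_u=\tfrac12+u\delta+\ii t,\qquad z_\rho=x_\rho+\ii y_\rho=\frac{\rho-\frac12-\ii t}{\delta}.
\]
The symmetry $\rho\mapsto1-\bar\rho$ of the zeros becomes $z\mapsto-\bar z$.
Let $\mathcal Z$ consist of the zeros with $x_\rho>\frac49$ and $0<\gamma\le3T$, and define
\[
\cE=\Bigl\{t\in[T,2T]:\ \sum_{\rho\in\mathcal Z}\frac{e^{2Kx_\rho}}{y_\rho^2}>1\Bigr\}.
\]
If $\delta=2$, then $\mathcal Z$ and $\cE$ are empty.

Let $t\in[T,2T]\setminus\cE$.
For $\rho\in\mathcal Z$ we have $|y_\rho|\ge e^{Kx_\rho}\ge5x_\rho$.
For $\gamma\notin(0,3T]$ we have $|t-\gamma|\ge T$, so again $|y_\rho|\ge5|x_\rho|$.
By symmetry, Lemma \ref{pair} therefore applies to every $z_\rho$.
The mean of $\Re\frac1{1-z}$ and $\Re\frac1{1+\bar z}$ is $w(z)$, so \eqref{hadamard} gives
\begin{equation}\label{S}
0\le S:=\sum_\rho w(z_\rho)=\sum_\rho\Re\frac1{1-z_\rho}=\frac{\delta L}2+\delta\Re\frac{\zeta'}\zeta(s_1)+O(1).
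\end{equation}
It also gives
\[
\log\zeta(s_0)=\log\zeta(s_1)-\delta\int_0^1\frac{\zeta'}\zeta(s_u)\,du=\log\zeta(s_1)-\delta\frac{\zeta'}\zeta(s_1)+\sum_\rho f(z_\rho)+O(1).
\]
Averaging over the symmetry and applying Lemma \ref{pair}, we obtain
\begin{equation}\label{tangent}
F(t)\le\Re e^{-\ii\theta}\Bigl(\log\zeta(s_1)-\delta\frac{\zeta'}\zeta(s_1)\Bigr)+\frac c2S+O(1).
\end{equation}

Let $D(u)=\delta\sum_{n\le Y}\Lambda_X(n)n^{-s_u}$. We claim that
\begin{equation}\label{approx}
\delta\frac{\zeta'}\zeta(s_u)=-D(u)+O\bigl(e^{-u}(1+S/K)\bigr)\qquad(u\ge1).
\end{equation}
Multiply \eqref{selberg} at $s=s_u$ by $\delta$. With $z=x+\ii y=(\omega-s_0)/\delta$, the term of $\omega$ has modulus at most
\[
\frac{e^{K(x-u)}+e^{2K(x-u)}}{K|u-z|^2}\ll
\begin{cases}
e^{-u}K^{-1}|1-z|^{-2}&\text{if }x\le\frac49,\\
e^{-u}e^{2Kx}y^{-2}&\text{if }x>0.
\end{cases}
\]
By the first bound, the trivial zeros contribute $O(e^{-u})$, and by Lemma \ref{pair} the nontrivial zeros with $x_\rho\le\frac49$ contribute $O(e^{-u}S/K)$.
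By the second, $\mathcal Z$ contributes $O(e^{-u})$, since $t\notin\cE$.
The remaining zeros and the pole have $x>0$, $e^{2Kx}\le X$, and $|t-\Im\omega|\ge T$, so they contribute $O(e^{-u}XL/T)$.
This proves \eqref{approx}.

Insert \eqref{approx} into \eqref{S} and \eqref{tangent}, using $\log\zeta(s_1)=-\delta\int_1^\infty\frac{\zeta'}{\zeta}(s_u)\,du$. We get
\begin{gather*}
\bigl(1+O(1/K)\bigr)S=\tfrac12\delta L-\Re D(1)+O(1),\\
F(t)\le\Re e^{-\ii\theta}\Bigl(\int_1^\infty D(u)\,du+D(1)\Bigr)+\Bigl(\frac c2+O(1/K)\Bigr)S+O(1).
\end{gather*}
Fix $K$ so large that the coefficient of $S$ in the second line is at most $0.51c$ times its coefficient in the first. Since $S\ge0$,
\[
F(t)\le\Re\sum_{2\le n\le Y}\frac{g(n)}{n^{1/2+\ii t}}+0.255\,c\,\delta L+O(1),
\]
where
\[
g(n)=\frac{\Lambda_X(n)}{n^\delta\log n}\bigl(e^{-\ii\theta}+(e^{-\ii\theta}-0.51c)\,\delta\log n\bigr).
\]
As $\delta=2K/\log Y$, we have $g(n)\ll1$ and $g(p)=e^{-\ii\theta}+O(\log p/\log Y)$.
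Cubes and higher powers of primes contribute $O(1)$, and \eqref{upper} follows.

It remains to measure $\cE$. Its indicator function is at most $\sum_{\rho\in\mathcal Z}\min\{1,e^{2Kx_\rho}y_\rho^{-2}\}$, and the term of $\rho$ has integral $4\delta X^{\beta-1/2}$ over $t\in\mathbb R$.
With $\eta=\frac49\delta\ge1/L$, partial summation gives
\[
\meas\cE\le4\delta\Bigl(X^\eta N(\tfrac12+\eta,3T)+\log X\int_\eta^\infty X^vN(\tfrac12+v,3T)\,dv\Bigr).
\]
By \eqref{density} and $X\le T^{\lambda/2}$, this is at most $8\delta L\,\Psi\,T(XT^{-\lambda})^\eta\ll\Psi\,T\,\delta L\,e^{-4\lambda\delta L/9}$.
Since $\frac49>0.44$ and $\lambda\ge\frac14$, we obtain \eqref{measure}. \qed

\section{\textbf{Mean values of Dirichlet polynomials}}\label{sec:poly}

Assume the hypotheses of Theorem \ref{main} with $k>0$, and put
\[
W=(1+1/k)\,e^{C_0(k+1)} .
\]
Here $C_0$ is a sufficiently large absolute constant, on which no implied constant depends.
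In this section we suppose that $L\ge W$. Define
\[
V_j=2L\,(1.01)^{-j},\qquad Y_j=T^{2K/V_j}\qquad(0\le j\le J),
\]
where $J$ is determined by $W\le V_J<1.01W$.
Let $Q_j$ and $\cE_j$ be given by Proposition \ref{pointwise} with $\delta=V_j/L$.
Put $P_j(t)=P(t,Y_j)$ and $\Delta_j=P_j-P_{j-1}$, with $P_{-1}=0$.
For $j\ge1$ the polynomial $\Delta_j$ is itself a correction of level $Y_j$, because $\log Y_j=1.01\log Y_{j-1}$.
Let $\cG_j$ be the set of $t\in[T,2T]$ such that
\[
t\notin\cE_i,\qquad|\Delta_i(t)|\le V_i^{2/3},\qquad|Q_i(t)|\le V_i^{2/3}\qquad\text{for all }0\le i\le j .
\]
Since $Y_0=e^K$, both $\Delta_0$ and $Q_0$ are bounded. Also $\cE_0$ is empty, so $\cG_0=[T,2T]$.

\begin{proposition}\label{mean}
Let $0\le j\le J$ and $0\le q\le25k$.
Let $Q$ be a correction of level $Y$, and let $m\ge0$ be an integer with $Y^{4m}\le T$. Then, with $0^0=1$,
\[
\int_{\cG_j}e^{2q\Re P_j(t)}|Q(t)|^{2m}\,dt\ll e^{O(q^2+m)}\,m^m\,TL^{q^2}.
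\]
\end{proposition}

\subsection{Preliminaries}
For a Dirichlet series $R(t)=\sum r_nn^{-\ii t}$, write $\|R\|^2=\sum|r_n|^2$ and $R^*(t)=\sum|r_n|n^{-\ii t}$.
The mean value theorem \cite{MV1974} gives
\begin{equation}\label{MVT}
\int_T^{2T}|R(t)|^2\,dt\ll T\|R\|^2\qquad\text{if }r_n=0\text{ for all }n>T .
\end{equation}
The next lemma is a special case of the first Lebedev--Milin inequality \cite[Chapter 5]{Du1983}. We include its proof.

\begin{lemma}\label{LM}
If $x_p,y_p\ge0$ vanish for all but finitely many primes $p$, then
\[
\Bigl\|\exp\sum_p\bigl(x_pp^{-\ii t}+y_pp^{-2\ii t}\bigr)\Bigr\|^2\le\exp\sum_p\bigl(x_p^2+2y_p^2\bigr).
\]
\end{lemma}

\begin{proof}
Both sides factor over primes, so consider one prime.
By the Cauchy--Schwarz inequality, the square of the coefficient at $p^r$ is
\[
\Bigl(\sum_{\mu+2\nu=r}\frac{x_p^\mu y_p^\nu}{\mu!\,\nu!}\Bigr)^2\le\Bigl(\sum_{\mu+2\nu=r}\frac{x_p^{2\mu}(2y_p^2)^\nu}{\mu!\,\nu!}\Bigr)\Bigl(\sum_{\mu+2\nu=r}\frac1{2^\nu\mu!\,\nu!}\Bigr).
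\]
The last factor is the proportion of permutations of $r$ letters whose square is the identity, so it is at most $1$. Now sum over $r\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{mean}}
Put $\ell_i=V_i^{3/4}$ and
\[
R(t)=\prod_{i=0}^j\ \sum_{0\le r\le\ell_i}\frac{(q\Delta_i(t))^r}{r!}.
\]
If $|z|\le\ell/8$, then $\sum_{r>\ell}|z|^r/r!\le e^{-\ell+e|z|}\le e^{-\ell/2}|e^z|$.
On $\cG_j$ we have $|q\Delta_i|\le25kV_i^{2/3}\le\ell_i/8$, since $W^{1/12}\ge200k$.
Moreover $\sum_iV_i^{-1/4}\ll W^{-1/4}$, which is as small as we please when $C_0$ is large. Hence
\[
|R(t)|\ge e^{q\Re P_j(t)}\prod_{i=0}^j\bigl(1-e^{-\ell_i/2}\bigr)\ge\tfrac12e^{q\Re P_j(t)}\qquad(t\in\cG_j),
\]
and $R$ has length at most $\prod_iY_i^{\ell_i}=T^{2K\sum_iV_i^{-1/4}}\le T^{1/2}$.
The length of $Q^m$ is at most $Y^{2m}\le T^{1/2}$.
By \eqref{MVT}, the integral in question is $\ll T\|RQ^m\|^2$.

The $\Delta_i$ involve disjoint sets of primes, so the coefficients of $R$ are bounded in modulus by those of $\exp(qP_j^*)$.
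Those of $Q^m$ are bounded by those of $m!\,m^{-m/2}\exp(\sqrt m\,Q^*)$.
Write $Q$ as in \eqref{correction}, with $a_p=b_p=0$ for $p>Y$. Since $m!\le m^m$, Lemma \ref{LM} gives
\begin{align*}
\|RQ^m\|^2&\le m^m\bigl\|\exp(qP_j^*+\sqrt m\,Q^*)\bigr\|^2\\
&\le m^m\exp\sum_p\Bigl(\frac{(q\mathbf 1_{p\le Y_j}+\sqrt m\,|a_p|)^2}{p}+\frac{2m|b_p|^2}{p^2}\Bigr).
\end{align*}
By Mertens' estimates, $\sum_{p\le Y_j}1/p\le\log L+O(1)$ and $\sum_p(|a_p|+|a_p|^2)/p\ll1$.
The last exponent is therefore at most $q^2\log L+O(q^2+m)$. \qed

\section{\textbf{Proofs of Theorem \ref{main} and Corollary \ref{cor}}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}
The case $k=0$ is trivial, so let $k>0$.
Since $kW=(k+1)e^{C_0(k+1)}$, it suffices to show that
\begin{equation}\label{goal}
\int_T^{2T}e^{2kF(t)}\,dt\ll e^{O(kW)}\,TL^{k^2}+\Psi^\alpha\,TL^{k^2/(1-\alpha)} .
\end{equation}
Proposition \ref{pointwise} with $\delta=2$ gives $F(t)\le O(L)$ on $[T,2T]$, which proves \eqref{goal} if $L<W$.
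So let $L\ge W$, and use the notation of Section \ref{sec:poly}.
As $V_j\ge W$ is large, \eqref{upper} gives
\begin{equation}\label{onG}
2kF(t)\le2k\Re P_j(t)+0.52\,ckV_j\qquad(t\in\cG_j).
\end{equation}
By \eqref{onG} and Proposition \ref{mean} with $m=0$, the set $\cG_J$ contributes $\ll e^{O(kW)}TL^{k^2}$ to the integral.

Every other $t$ lies in $\cG_j\setminus\cG_{j+1}$ for some $0\le j<J$.
Fix $j$ and write $V=V_{j+1}$, so that $V_j=1.01V$ and $V\ge e^{C_0(k+1)}\ge C_0k$.
A point of $\cG_j$ can fail to lie in $\cG_{j+1}$ in two ways.

The first is that $|Q(t)|>V^{2/3}$ for $Q=\Delta_{j+1}$ or $Q=Q_{j+1}$.
Take $m=\lfloor V/(8K)\rfloor$, so that $Y_{j+1}^{4m}\le T$ and $V/(16K)\le m\le V$.
Insert the factor $(|Q(t)|/V^{2/3})^{2m}\ge1$. By \eqref{onG} and Proposition \ref{mean}, these $t$ contribute
\[
\ll e^{O((k+1)V)}\Bigl(\frac m{V^{4/3}}\Bigr)^mTL^{k^2}\le\exp\Bigl(O((k+1)V)-\frac{V\log V}{48K}\Bigr)TL^{k^2}\le e^{-V}\,TL^{k^2},
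\]
provided $C_0$ is large.

The second is that $t\in\cE_{j+1}$. Put $q=k/(1-\alpha)\le25k$.
By \eqref{onG} and H\"older's inequality, these $t$ contribute at most
\[
e^{0.5252\,ckV}(\meas\cE_{j+1})^\alpha\Bigl(\int_{\cG_j}e^{2q\Re P_j(t)}\,dt\Bigr)^{1-\alpha}.
\]
Apply \eqref{measure}, and Proposition \ref{mean} with $m=0$. Since $0.44\lambda\alpha=0.528\,ck$, the result is
\[
\ll e^{-0.0028\,ckV+O(k^2)}\,\Psi^\alpha\,TL^{k^2/(1-\alpha)}\le e^{-kV/500}\,\Psi^\alpha\,TL^{k^2/(1-\alpha)} .
\]

Finally, the $V_j$ form a geometric progression, so
\[
\sum_{j=1}^J\bigl(e^{-V_j}+e^{-kV_j/500}\bigr)\ll\sum_{j=1}^J\frac{1+1/k}{V_j}\ll\frac{1+1/k}W\le1 .
\]
Summing the two contributions over $j$ proves \eqref{goal}. \qed

\subsection{Proof of Corollary \ref{cor}}
We first check that $A\le\frac4{5c}$.
From $(1+h^2)^2=(1-h^2)^2+(2h)^2\ge4h(1-h^2)$ we get $b(h)\ge2\pi h\ge\frac{25}4h$.
It remains to see that $a(h)\ge\frac54h$, which is clear for $h\le1/\sqrt2$. For larger $h$,
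\[
v=\frac{4h^2-2}{4h^2-1}\cdot\frac{4h^2+1}{4h^2-1}\cdot\frac1{h^2+1}\le1\cdot3\cdot\frac23=2 .
\]
Thus $\log(1+v)\ge v/2$, and as $1-h^2<\frac12$,
\[
a(h)\ge1+\tfrac14(2h^2-1)=\tfrac54h+\tfrac14(1-h)(3-2h)\ge\tfrac54h .
\]

Put $\lambda'=\max\{\lambda,\frac14\}$.
Then \eqref{density} holds with $\lambda'$ in place of $\lambda$ and with $\Psi=B\,\Phi(T)/\log T$, for a constant $B\ge1$.
For $\lambda\ge\frac14$ this is \eqref{densityI} at height $3T$.
For $\lambda<\frac14$ it follows from Selberg's estimate $N(\sigma,T)\ll T^{1-\frac14(\sigma-\frac12)}\log T$, valid uniformly for $\sigma\ge\frac12$ \cite{Se1946}.
(This second case does not arise under the convention $\lambda\ge1$ of \cite{In2022}.)

Since $k<A\lambda\le\frac{4\lambda'}{5c}$, Theorem \ref{main} applies, and
\[
\alpha=\frac{6ck}{5\lambda'}\le\frac{k+\e}{A\lambda}<1 .
\]
As $\Phi(T)\ge\log T$, it follows that
\[
\Psi^\alpha\le B\Bigl(\frac{\Phi(T)}{\log T}\Bigr)^{\frac{k+\e}{A\lambda}}\qquad\text{and}\qquad\frac1{1-\alpha}\le1+\frac{k+\e}{A\lambda-(k+\e)} .
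\]
This proves the corollary with $C_1=BC$. \qed

\end{document}
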